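\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\V{\mathbb V}\def\E{\mathbb E}\def\bT{\mathbf T}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cR{\mathcal R}
\def\cH{\mathcal H}\def\cS{\mathcal S}\def\cU{\mathcal U}
\def\fU{\overline{\mathfrak U}}\def\fM{\overline{\mathfrak M}}
\def\mfi{\mathfrak i}\def\mfs{\mathfrak s}
\def\dbar{\bar\partial}\def\ep{\epsilon}\def\Si{\Sigma}\def\ze{\zeta}\def\la{\lambda}
\def\wt{\widetilde}\def\wh{\widehat}\def\lra{\longrightarrow}
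\def\AK{\mathrm{AK}}\def\st{\mathrm{st}}\def\ev{\mathrm{ev}}
\def\nd{\mathrm d}\def\D{\mathrm D}\def\dist{\mathrm{dist}}

\begin{document}
\title{A short proof of transversality\\ for simple log pseudo-holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farajzadeh-Tehrani showed that, for generic data compatible with a simple normal crossings symplectic divisor, the simple log curves in each stratum form an oriented manifold of the expected dimension. In this paper, we give a shorter proof. We lift log curves to the frame bundle of the line bundles associated with the divisor. The tangency, Picard and matching conditions then become part of the configuration space, and one duality argument treats all strata. We also show that the residual set in the theorem need not be dense, because the data that are standard near the divisor need not form a Baire space. The same proof gives the theorem on a dense subset of the completion.
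\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

The Gromov--Witten theory of a pair $(X,D)$ counts curves in $X$ that meet a normal crossings divisor $D$ with prescribed tangency orders. In algebraic geometry it is built on logarithmic structures \cite{AC,GS}. In the symplectic category, Farajzadeh-Tehrani compactified the spaces of such curves in \cite{FT1} and proved a transversality theorem for the strata of this compactification in \cite{FT2}. Our purpose is to simplify the proof of that theorem. All references to \cite{FT2} are to the arXiv version of October 2019; we have not compared it with the journal version.

\subsection{Log curves}

Let $X$ be a closed symplectic manifold of dimension $2n$ and let $D=\bigcup_{i\in[N]}D_i$, with $[N]=\{1,\dots,N\}$, be a simple normal crossings (or \textbf{SNC}) symplectic divisor. The auxiliary datum of the theory is a \textbf{tuple} $h=(\omega,\cR,J,\nu)$. It consists of a symplectic form for which $D$ is SNC, a system $\cR$ of tubular neighborhoods, an $\omega$-tame almost complex structure, and a Ruan--Tian perturbation term. Both $J$ and $\nu$ are required to be standard near $D$. The space of tuples is $\cH_{g,k}(X,D)$, or $\AK(X,D)$ if $\nu$ is omitted.

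A log curve is a stable map together with a meromorphic section of the normal bundle of $D_i$ over each component that lies in $D_i$. Its type is a decorated dual graph $\Gamma$ with vertices $\V$ and edges $\E$. The graph determines a homomorphism
\begin{equation}\label{rho}
\varrho\colon \Z^{\E}\oplus\bigoplus_{v\in\V}\Z^{I_v}\lra\bigoplus_{e\in\E}\Z^{I_e}.
\end{equation}
We write $\cM^\star_\Gamma=\cM^\star_{g,\mfs}(X,D,A,\nu)_\Gamma$ for the space of simple log curves of type $\Gamma$, genus $g$, class $A$ and contact orders $\mfs\in(\Z^N)^k$. Section~\ref{review} recalls the definitions.

\subsection{Transversality}

A set is \textbf{residual} if it contains a countable intersection of open dense sets. This is the meaning of ``second category'' in \cite{MS}, whose terminology \cite{FT2} follows. The spaces of tuples carry the $C^\infty$ topology, with $\cR$ taken up to shrinking; see Section~\ref{target}.

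\begin{theorem}[{\cite[Thm~1.5]{FT2}}]\label{main}
Let $(X,D)$, $A$, $g$, $k$, $\mfs$ be as above and let $\Gamma$ be an admissible decorated dual graph.
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item Suppose $2g+k\ge3$, and fix a universal family over a regular cover of $\overline\cM_{g,k}$. For all tuples in a residual subset of $\cH_{g,k}(X,D)$, the space $\cM^\star_\Gamma$ is a naturally oriented smooth manifold of real dimension
\begin{equation}\label{dim}
2\big(c_1^{TX(-\log D)}(A)+(n-3)(1-g)+k-\dim\ker\varrho\big),
\end{equation}
and the stabilization and evaluation map $\st\times\ev$ is smooth on it.
\item Suppose $g=0$, $\nu\equiv0$, and either $A\neq0$ or $k\ge3$. Then the same conclusions hold for all tuples in a residual subset of $\AK(X,D)$.
\end{enumerate}
\end{theorem}

Residual sets are dense in Baire spaces, but a limit of structures that are standard on smaller and smaller neighborhoods of $D$ need not be standard on any neighborhood. The argument of \cite{FT2} passes through completions of the spaces of tuples. We prove the theorem in the smooth completions as well.

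\begin{theorem}\label{complete}
In both cases of Theorem~\ref{main}, every tuple lies in a Baire space $\wh\cS$ consisting of $C^\infty$ limits of tuples with the same tubular neighborhoods, defined in Section~\ref{target}. The conclusions of Theorem~\ref{main} hold on a residual, hence dense, subset of $\wh\cS$.
\end{theorem}

The completion cannot be avoided. If Theorem~\ref{main} is read as asserting density among tuples that are exactly standard near $D$, then it is false, and Theorem~\ref{complete} is the corrected statement.

\begin{proposition}\label{counter}
Let $D$ be a smooth cubic surface in $X=\P^3$. Each of $\AK(X,D)$ and $\cH_{0,3}(X,D)$ has a non-empty open subset on which, for a suitable $\Gamma$, the space $\cM^\star_\Gamma$ is never a manifold of dimension \eqref{dim}.
\end{proposition}

\subsection{The method and earlier work}

The only proof of Theorem~\ref{main} that we know is the one in \cite[Sec~4.1--4.3]{FT2}. It first builds a Banach manifold of maps with prescribed tangencies, using a logarithmic exponential map. It then treats components inside $D$ by making a map to the Picard variety transverse. Next it makes the evaluation maps at the nodes transverse. Finally it makes an obstruction map $\mathrm{ob}_\Gamma$ transverse, in four cases and with a separate lemma for ghost bubbles.

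We replace these steps by one construction. The sections that define the $D_i$ give a submersion $t\colon P\to\C^N$ from a principal $(\C^*)^N$-bundle over $X$. The graph $\Gamma$ gives a similar map $t'\colon Q\to\C^N$ from a principal bundle over the nodal domain, once a gluing direction is chosen at each node. A log curve is then an equivariant pseudo-holomorphic map $Q\to P$ over $\C^N$. Its linearization is an ordinary Cauchy--Riemann operator on the nodal curve, and the usual argument kills the cokernel. The term $\dim\ker\varrho$ is the dimension of the group of choices.

This point of view comes from algebraic geometry, where $TX(-\log D)$ is the relative tangent bundle of the map $X\to[\C^N/(\C^*)^N]$; see Olsson \cite{O} and Abramovich--Wise \cite{AW}. Chen--Tseng \cite{CT} use the same frame bundle equations for a smooth curve in a projective variety. Parker's exploded manifolds \cite{P1,P2} give another analytic setting in which all contact conditions are handled at once. A component in $D$ is already viewed as a map into a toric bundle in \cite[Rmk~4.14]{FT2}. The duality argument is the standard one of \cite[Prp~3.2.1]{MS} and \cite{RT}, and the exhaustion in Section~\ref{proofs} is Taubes' device \cite[Sec~3.2]{MS}. We use only definitions from \cite{FT1,FT2}. The analytic input is classical, and is recalled where it is needed.

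\section{Regularizations and log maps; review}\label{review}

In this section we recall the definitions of \cite{FMZ} and \cite[Sec~2--3]{FT2} in the form that we use.

\subsection{Compatible tuples}

For $I\subset[N]$, put $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=X$, and $D_I^\circ=D_I-\bigcup_{j\notin I}D_j$. Let $\cN_i$ be the normal bundle of $D_i$, and let
$$
\pi_I\colon\cN_I=\bigoplus_{i\in I}\cN_i|_{D_I}\lra D_I .
$$
We write its points as $x=(x_i)_{i\in I}$. Let $\cN_I^\times$ be the set of $x$ over $D_I^\circ$ with all $x_i\ne0$. In particular, $\cN_\emptyset^\times=X-D$.

A \textbf{regularization} $\cR$ gives each $\cN_i$ a complex structure $\mfi_i$, a Hermitian square norm $\rho_i$, and a Hermitian connection with angular form $\alpha_i$. It also gives tubular neighborhood embeddings $\Psi_I$ of the $D_I$. After shrinking, $\Psi_I$ is defined on $\cN_I(\ep)=\{\rho_i<\ep\ \forall\, i\in I\}$ and its image is the intersection of the images of the $\Psi_i$, $i\in I$. We regard these embeddings as inclusions. The requirements are:
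\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item for $I'\subset I$, the projection $\pi_{I'}$ and the action of $(\C^*)^{I'}$ on $\cN_{I'}$ are given on $\cN_I(\ep)$ by setting to zero and by rescaling the $x_i$ with $i\in I'$;
\item $\rho_i$ and $\alpha_i$ are the same in all charts $\cN_I(\ep)$ with $i\in I$;
\item $\omega=\pi_I^*(\omega|_{D_I})+\frac12\sum_{i\in I}\nd(\rho_i\alpha_i)$ on $\cN_I(\ep)$.
\end{enumerate}

In case (1) of Theorem~\ref{main}, let $\fU\to\fM$ be the chosen universal family. The strata of $\fM$ are complex manifolds of the same dimensions as the corresponding strata of $\overline\cM_{g,k}$. A \textbf{perturbation term} $\nu$ is a smooth $TX$-valued vertical $(0,1)$-form on $\fU\times X$, supported away from the nodes and marked points. The connections split $T\cN_I$ as $\pi_I^*TD_I\oplus\pi_I^*\cN_I$. A \textbf{model pair} on $\cN_I$ is one of the form
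\begin{equation}\label{model}
J=\pi_I^*J_I\oplus\bigoplus_{i\in I}\mfi_i,\qquad \nu=\pi_I^*\nu_I\oplus(\theta_{I,i}\,x_i)_{i\in I},
\end{equation}
where $J_I$ and $\nu_I$ are defined on $D_I$ and the $\theta_{I,i}$ are $\C$-valued vertical $(0,1)$-forms on $\fU\times D_I$. In a tuple, $(J,\nu)$ agrees with a model pair on every $\cN_I(\ep)$. We extend that pair to all of $\cN_I$ by \eqref{model}. The condition on $\nu$ says precisely that it is invariant under the local action of $(\C^*)^I$.

Let $\cO(D_i)$ be the complex line bundle obtained by gluing $\pi_i^*\cN_i$ over $\cN_i(\ep)$ to the trivial bundle over $X-D_i$, so that the tautological section is identified with $1$. Call the resulting global section $\sigma_i$. It vanishes transversely along $D_i$, and $\cO(D_i)|_{D_i}=\cN_i$.

The \textbf{log tangent bundle} $E=TX(-\log D)$ equals $\pi_I^*TD_I\oplus\C^I$ over $\cN_I(\ep)|_{D_I^\circ}$. These charts are glued by the maps $\xi\oplus a\mapsto\xi\oplus(a_ix_i)_{i\in I}$ to $TX$, which are isomorphisms away from $D$.

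\subsection{Log maps}\label{logmaps}

A $(J,\nu)$\textbf{-map} consists of a marked nodal curve $\Si$, a stabilization map $\phi$ from $\Si$ onto a fiber of $\fU$, and a map $u\colon\Si\to X$ with $\dbar u=(\phi,u)^*\nu$. The components contracted by $\phi$ are \textbf{bubbles}, indexed by $\V_{\rm b}\subset\V$. The others are \textbf{principal}. The bubbles form trees of spheres, and $u$ is $J$-holomorphic on them. In case (2) there is no $\phi$, and every component is a bubble. A \textbf{ghost} is a bubble on which $u$ is constant. By stability it has at least three special (marked or nodal) points.

The map is \textbf{simple} if its non-constant bubbles are not multiple covers and have distinct images. Call a point $z$ of a non-constant bubble \textbf{injective} if $\nd u(z)\ne0$ and no other point of a non-constant bubble has the same image. If the map is simple, the injective points are dense in every non-constant bubble \cite[Prp~2.4.4, 2.5.1]{MS}. Conversely, one injective point on each implies simplicity. Thus simplicity is a $C^1$-open condition.

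Let $\Si_v$ be the normalized component at $v\in\V$, and let $\Si_v^\circ$ be the complement of its special points. The graph $\Gamma$ assigns a genus, a class $A_v$ and a set $I_v\subset[N]$ to $v$, and a vector $s_q\in\Z^N$ to every special point $q$. At the marked points these vectors form $\mfs$. The following conditions hold whenever the stratum is non-empty, and we assume them. First,
\begin{equation}\label{comb1}
\sum_{q\in\Si_v}s_{q,i}=A_v\cdot D_i\quad\forall\, i,\qquad s_{q,i}\ge0\quad\forall\, q\in\Si_v,\ i\notin I_v .
\end{equation}
Second, if an edge $e$ joins $q\in\Si_v$ to $q'\in\Si_{v'}$, then
\begin{equation}\label{comb2}
s_{q'}=-s_q,\qquad I_e=I_v\cup I_{v'},\qquad s_{q,i}>0\quad\forall\, i\in I_{v'}-I_v .
\end{equation}
The $(e,i)$-component of \eqref{rho} is $\la_es_{q,i}+\la_{v,i}-\la_{v',i}$, where $\la_{v,i}=0$ for $i\notin I_v$. Admissibility also imposes a positivity condition on $\ker\varrho$, which we will not need.

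\begin{definition}\label{logdef}
A \textbf{log map} of type $\Gamma$ is a stable $(J,\nu)$-map whose components $u_v\colon\Si_v\to D_{I_v}$ have classes $A_v$, together with sections $\ze_{v,i}$ of $u_v^*\cN_i$ over $\Si_v^\circ$ for $i\in I_v$. We put $\ze_{v,i}=\sigma_i\circ u_v$ for $i\notin I_v$, and require the following.
\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item $(u_v,(\ze_{v,i})_{i\in I_v})$ maps $\Si_v^\circ$ to $\cN_{I_v}^\times$ and solves the equation of the model pair \eqref{model}. On the sections, this equation reads $\dbar\ze_{v,i}=\theta_{I_v,i}\ze_{v,i}$.
\item If $w_q$ is a holomorphic coordinate centered at a special point $q\in\Si_v$, then $w_q^{-s_{q,i}}\ze_{v,i}$ extends smoothly over $q$, with a non-zero value $\eta_{q,i}$.
\item For some choice of these coordinates, and after multiplying the $\ze_{v,i}$ with $i\in I_v$ by non-zero constants, $\eta_{q,i}=\eta_{q',i}$ at every node.
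\end{enumerate}
\end{definition}

This is \cite[Dfn~3.9, 3.10]{FT2}. Condition (L3) is the equation $\mathrm{ob}_\Gamma=1$ of that paper, and it is automatic for $i\notin I_e$. A \textbf{log curve} is a log map up to isomorphism of domains and constant rescaling of the sections. Within a stratum, the topology is that of $C^\infty$ convergence of representatives.

\section{Log maps as maps of principal bundles}

In this section we present $\cM^\star_\Gamma$ as the quotient of the zero set of one Fredholm section by a free and proper action. Put $\bT=(\C^*)^N$.

\subsection{The target}\label{target}

Let $P\to X$ be the principal $\bT$-bundle of frames $p=(p_i)_{i\in[N]}$, where $p_i$ is a non-zero vector of $\cO(D_i)$. Define
$$
t\colon P\lra\C^N,\qquad \sigma_i=t_i(p)\,p_i .
$$
By (R1), over $\cN_I(\ep)|_{D_I^\circ}$ the map $p\mapsto((p_i)_{i\in I},t(p))$ identifies $P$ with an open subset of $\cN_I^\times\times\C^N$. In this \textbf{$I$-th chart}, the projection to $X$ is $(x,t)\mapsto(t_ix_i)_{i\in I}$. In particular, $t$ is a submersion.

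\begin{lemma}\label{lift}
The products of the model pairs with the standard pair $(\mfi,0)$ on $\C^N$ glue to a pair $(\wt J,\wt\nu)$ on $P$ with the following properties.
\begin{enumerate}[label=$(\alph*)$,leftmargin=*]
\item The projection $P\to X$, the map $t$, and the action $P\times\bT\to P$ are holomorphic.
\item The term $\wt\nu$ is $\bT$-invariant, lifts $\nu$, and takes values in $\ker\nd t$.
\item $(\ker\nd t)/\bT=E$.
\item The fiber of $t$ over the point with $t_i=0$ for $i\in I$ and $t_i=1$ otherwise is $\cN_I^\times$, with its model pair.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\emptyset$-th chart $(X-D)\times\bT$ is dense in $P$. The transition to it from the $I$-th chart is $(x,t)\mapsto((t_ix_i)_{i\in I},t)$. For fixed $t$, the first component preserves the model pair. For fixed $x$, it is a complex linear map into a fiber of $\cN_I$. So the transition respects the product pairs, and they glue. Properties (a) and (b) are clear in the $\emptyset$-th chart and extend by continuity. In the $I$-th chart, $\ker\nd t=T\cN_I^\times=\pi_I^*TD_I\oplus\C^I$. This identification is $\bT$-invariant, and the projection to $TX$ is the map that defines $E$. This gives (c), and (d) holds by construction.
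\end{proof}

We can now specify the topology, which \cite{FT2} leaves implicit. A sequence of tuples \textbf{converges} if the forms $\omega$ converge in $C^\infty$, the terms $\nu$ have a common compact support away from the nodes and marked points, and the principal bundles $P$ can be identified over $X$ so that $t$, $\wt J$ and $\wt\nu$ converge in $C^\infty$. A set is closed if it contains the limits of its sequences. Remark~\ref{top} discusses other choices.

To define the completions, fix the $\mfi_i$, the $\rho_i$ and the germs of the $\Psi_I$. This fixes $P$ and $t$. In case (1), fix also a compact set $K\subset\fU$ that misses the nodes and marked points and whose interior meets every component of every fiber. Let $\cS$ be the set of triples $(\omega,\wt J,\wt\nu)$ that come from tuples with these data and with $\nu$ supported in $K\times X$. Let $\wh\cS$ be the set of their $C^\infty$ limits for which $\omega$ tames $J$ and $D$ is still an SNC symplectic divisor. It is an open subset of a closed subset of a Fr\'echet space, so it is a Baire space.

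A model pair is determined by its $1$-jet along $D_I$. Hence every element of $\wh\cS$ agrees with a model pair to infinite order along each $D_I$, and Definition~\ref{logdef} applies to it unchanged. Properties (a)--(d) pass to limits. The rest of this section uses only these properties and the tameness of $J$, so it applies to $\wh\cS$ too.

\subsection{The domains}

Let $B$ be the space of the following data $b$, up to isomorphism:
\begin{itemize}[leftmargin=*]
\item a marked nodal curve $\Si$ with dual graph identified with $\Gamma$, and in case (1) a map $\phi$;
\item an identification of each bubble with $\P^1$;
\item a non-zero vector $\kappa_e\in T_q\Si_v\otimes T_{q'}\Si_{v'}$ at each node.
\end{itemize}
These data have no automorphisms. Locally they are parametrized by a point in a stratum of $\fM$, the positions of the remaining special points, and the $\kappa_e$. So $B$ is a complex manifold carrying a holomorphic family of curves, and
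\begin{equation}\label{dimB}
\dim_\C B=(3g-3+k-|\E|)+3|\V_{\rm b}|+|\E|=3g-3+k+3|\V_{\rm b}| .
\end{equation}

For $b\in B$ and $i\in[N]$, define a holomorphic line bundle $L_i$ on $\Si$ as follows. On $\Si_v$ it is $\cO(\sum_q s_{q,i}\,q)$, with canonical meromorphic section $1_{v,i}$. At a node, choose coordinates with $\kappa_e=\partial_{w_q}\otimes\partial_{w_{q'}}$ and identify
$$
\big(w_q^{-s_{q,i}}1_{v,i}\big)(q)\quad\text{with}\quad\big(w_{q'}^{-s_{q',i}}1_{v',i}\big)(q').
$$
Since $s_{q'}=-s_q$, this identification depends only on $\kappa_e$. Let $\sigma_i'$ be $1_{v,i}$ on the components with $i\notin I_v$ and $0$ on the others. By \eqref{comb1} and \eqref{comb2}, $\sigma'_i$ is a holomorphic section of $L_i$ over the nodal curve. Let $Q\to\Si$ be the $\bT$-bundle of frames of $(L_i)_{i\in[N]}$, and define $t'\colon Q\to\C^N$ from the $\sigma'_i$ as $t$ was defined from the $\sigma_i$.

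A \textbf{configuration} is a pair $f=(b,U)$, where $U\colon Q\to P$ is equivariant, $t\circ U=t'$, and the induced map $u\colon\Si\to X$ has classes $A_v$. Equivalently, $U$ consists of $u$ and isomorphisms
\begin{equation}\label{tau}
\tau_i\colon L_i\lra u^*\cO(D_i),\qquad \tau_i(\sigma_i')=\sigma_i\circ u .
\end{equation}
Maps and sections on $\Si$ are always continuous at the nodes. For a local holomorphic section $\ell$ of $Q$ over $\Si_v$, consider
\begin{equation}\label{F}
\dbar_{\wt J}(U\circ\ell)-(\phi,U\circ\ell)^*\wt\nu .
\end{equation}
This form takes values in $\ker\nd t$, because $t\circ U\circ\ell=t'\circ\ell$ is holomorphic. Modulo $\bT$ it is independent of $\ell$, because the action is holomorphic and preserves $\wt\nu$. It therefore defines a $u^*E$-valued $(0,1)$-form $F(f)$ on each $\Si_v$. Let $Z=Z(h)$ be the space of smooth configurations with $F(f)=0$ whose underlying $(J,\nu)$-map is simple.

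Let $H$ be the kernel of the homomorphism of complex tori
$$
\exp\varrho\colon(\C^*)^\E\times\prod_{v}(\C^*)^{I_v}\lra\prod_e(\C^*)^{I_e}
$$
induced by \eqref{rho}. It has complex dimension $\dim\ker\varrho$. Put
$$
G=\big(\mathrm{PSL}_2(\C)^{\V_{\rm b}}\times H\big)\rtimes\mathrm{Aut}(\Gamma).
$$

\begin{proposition}\label{quotient}
The group $G$ acts freely and properly on $Z$, and $\cM^\star_\Gamma=Z/G$.
\end{proposition}

\begin{proof}
Relate \eqref{tau} to Definition~\ref{logdef} by $\ze_{v,i}=\tau_i(1_{v,i})$. Over $\Si_v^\circ$, the frame $\ell=(1_{v,i})_i$ is holomorphic, and by Lemma~\ref{lift}(d) the map $U\circ\ell$ is the map $(u_v,\ze_v)$ into $\cN_{I_v}^\times$. Hence (L1) says that $F=0$ on $\Si_v^\circ$. Condition (L2) says that the $\tau_i$ extend to smooth isomorphisms over $\Si_v$. The equalities in (L3) say that they are continuous at the nodes. So a point of $Z$ is a simple log map with labeled dual graph and parametrized bubbles, together with a choice of $(\kappa,\ze)$ for which these equalities hold.

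Multiplying $\kappa_e$ by $\la_e$ and $\ze_{v,i}$ by $\la_{v,i}$ multiplies $\eta_{q,i}/\eta_{q',i}$ by $\la_e^{s_{q,i}}\la_{v,i}/\la_{v',i}$. This is the $(e,i)$-component of $\exp\varrho(\la)$. The valid choices of $(\kappa,\ze)$ therefore form one free $H$-orbit. Since $\exp\varrho$ is open onto its image, they can be made to converge along any convergent sequence of log maps. The other factors of $G$ change the parametrizations and the labels. This identifies $Z/G$ with $\cM^\star_\Gamma$ as a topological space.

An element of $G$ that fixes $f$ induces an automorphism of $(\phi,u)$. This automorphism is the identity on the principal components because it commutes with $\phi$, and on the non-constant bubbles by simplicity. It then fixes the special points of every maximal tree of ghosts. Such a tree is a stable curve of genus zero, so the automorphism is trivial there too. The element thus lies in $H$ and is the identity.

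For properness, suppose that $f_j$ and $g_jf_j$ both converge in $Z$. We may ignore the finite group $\mathrm{Aut}(\Gamma)$. A divergent sequence of M\"obius transformations subconverges to a constant away from one point. This cannot happen on any bubble, since the bubble is non-constant or has three special points. So the M\"obius components of $g_j$ subconverge. The $H$-components are then ratios of quantities with non-zero limits, and they subconverge too.
\end{proof}

\subsection{Deformation theory}

Over a small open subset of $B$, trivialize smoothly the family of marked curves and the bundles $L_i$. Equivariant maps $Q\to P$ are sections of the fiber bundle $Q\times_\bT P$, so those of class $W^{1,4}$ form a Banach manifold. Since $t$ is a submersion, so is the map $U\mapsto t\circ U$ from this manifold to $W^{1,4}(\Si,\bigoplus L_i)$. Hence the configurations of class $W^{1,4}$ form a Banach manifold. It submerses to $B$, with vertical tangent spaces $W^{1,4}(\Si,u^*E)$. On it, $F$ is a smooth section of the bundle with fibers
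$$
\mathcal E_f=\bigoplus_{v\in\V}L^4\big(\Si_v,\Omega^{0,1}\otimes_\C u_v^*E\big).
$$
Locally $F$ is the ordinary expression \eqref{F}, so its zeros are smooth by elliptic regularity \cite[App~B.4]{MS}. Call $f\in Z$ \textbf{regular} if the linearization of $F$ at $f$ is onto. Denote the vertical part of this linearization by
$$
\D_f\colon W^{1,4}(\Si,u^*E)\lra\mathcal E_f .
$$
Locally, $\D_f$ is the restriction to $\ker\nd t$ of the usual linearized operator at $U\circ\ell$. It is thus a real linear Cauchy--Riemann operator on each $\Si_v$. By Riemann--Roch \cite[Thm~C.1.10]{MS}, its index there is $2(c_1^E(A_v)+n(1-g_v))$. Continuity imposes $2n$ conditions at each node, so $\D_f$ is Fredholm with
\begin{equation}\label{index}
\operatorname{ind}\D_f=2\big(c_1^E(A)+n(1-g)\big).
\end{equation}

\begin{corollary}\label{manifold}
If every $f\in Z$ is regular, the conclusions of Theorem~\ref{main} hold.
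\end{corollary}

\begin{proof}
By the implicit function theorem, $Z$ is a manifold of dimension $\operatorname{ind}\D_f+\dim_\R B$. By elliptic regularity with parameters, a map into $Z$ is smooth exactly when the corresponding family $(b,U)$ is smooth. So the smooth structure is independent of the trivializations, and the action of $G$ and the map $\st\times\ev$ are smooth. By Proposition~\ref{quotient}, $Z/G$ is a manifold. Subtracting $\dim_\R G=6|\V_{\rm b}|+2\dim\ker\varrho$ and using \eqref{dimB} and \eqref{index} gives \eqref{dim}.

We have $\det T_fZ=\det\D_f\otimes\det T_bB$. The straight-line homotopy from $\D_f$ to its complex linear part orients $\det\D_f$ \cite[App~A.2]{MS}, and $B$ is complex. The complex Lie group $G$ acts holomorphically on $B$ and complex linearly on the bundles $u^*E$. It therefore preserves this orientation, and the quotient is oriented.
\end{proof}

\section{Transversality}

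In this section we show that generic data make all of $Z$ regular. We first describe the variations of a tuple that we use.

\subsection{Variations of a tuple}

Call a function or form on $X$ \textbf{basic} if, for some $\ep$, it is pulled back from $D_I$ on every $\cN_I(\ep)$. Call a vector field \textbf{invariant} if, for some $\ep$, it has the form $\pi_I^*\xi_I\oplus(a_ix_i)_{i\in I}$ on every $\cN_I(\ep)$, with $\xi_I$ and the complex functions $a_i$ defined on $D_I$. Equivalently, it is invariant under the local actions of the groups $(\C^*)^I$. Such a field is a section of $E$, given in the chart by $\xi_I\oplus a$.

\begin{lemma}\label{bump}
Let $x\in D_I^\circ$. Every vector in $E_x$ is the value of an invariant field, and every covector in $T_x^*D_I$ is the restriction of a basic $1$-form. There are basic functions $\psi\ge0$ with $\psi(x)=1$ and arbitrarily small support.
\end{lemma}

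\begin{proof}
Take $\psi=\pi_I^*\psi_0\cdot\prod_{i\in I}\psi_1(\rho_i)$. Here $\psi_0$ is a bump function on $D_I^\circ$, and $\psi_1$ equals $1$ near $0$ and has small support. The support of $\psi$ misses $D_j$ for $j\notin I$. Near $D_{I'}$ with $I'\subset I$, the function $\psi$ does not depend on the $x_i$ with $i\in I'$. By (R1), it follows that $\psi$ and $\psi\,\pi_I^*\beta$ are basic and that $\psi\cdot(\pi_I^*\xi_I\oplus(a_ix_i))$ is invariant, for any $\beta$, $\xi_I$ and $a$ on $D_I$.
\end{proof}

Fix a tuple $h$. A \textbf{variation} is a pair $y=(Y,\mu)$. Here $Y$ is a finite sum of tensors $\beta\otimes\xi$, with $\beta$ a basic $1$-form and $\xi$ an invariant field. The term $\mu$ is a perturbation term supported in $K\times X$ that has the form \eqref{model} near each $D_I$, with $K$ as in Section~\ref{target}. In case (2) we take $\mu=0$. We may view $Y$ as a map $TX\to E$, as an endomorphism of $TX$, or as an invariant endomorphism $\wt Y$ of $TP$ with values in $\ker\nd t$. For small $y$, put
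$$
J_y=(1+Y)J(1+Y)^{-1},\qquad \nu_y=(1+Y)(\nu+\mu).
$$

\begin{lemma}\label{family}
Let $V$ be a finite-dimensional space of variations. For small $y\in V$, the pair $(J_y,\nu_y)$ is part of a tuple $h_y$ with the same $\mfi_i$, $\rho_i$ and germs of $\Psi_I$ as $h$. The form $\omega_y$ and the lifts
$$
\wt J_y=(1+\wt Y)\wt J(1+\wt Y)^{-1},\qquad\wt\nu_y=(1+\wt Y)(\wt\nu+\wt\mu)
$$
are smooth in $y$, and $h_0$ is $h$ with a shrunken regularization.
\end{lemma}

\begin{proof}
Choose one $\ep$ for all of $V$. On $\cN_I(\ep)$, the map $1+Y$ fixes vertical vectors, covers an automorphism of $TD_I$, and commutes with $(\C^*)^I$. It therefore carries the horizontal distribution to that of new complex linear connections on the bundles $\cN_i|_{D_I}$, and $J_y$ has the form \eqref{model} for these connections. That form depends only on the $(0,1)$-parts of the connections. So we may replace them by the unique Hermitian connections with the same $(0,1)$-parts. Their angular forms are
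$$
\alpha_{i,y}=-\tfrac12\,\nd\log\rho_i\circ J_y .
$$
This formula does not involve $I$, so (R2) holds. The term $\nu_y$ is of type $(0,1)$ for $J_y$ and is invariant, so it also has the form \eqref{model}.

It remains to restore (R3). The form $\beta_i=\alpha_{i,y}-\alpha_i$ is pulled back from $D_I$ on every $\cN_I(\ep)$ with $i\in I$. Take a function $\chi$ supported in $[0,\ep)$ with $\chi(r)=r$ near $0$, and put
$$
\omega_y=\omega+\tfrac12\sum_{i\in[N]}\nd\big(\chi(\rho_i)\beta_i\big).
$$
Near $D_I$, a term with $i\notin I$ is pulled back from $D_I$, as one sees in the chart $\cN_{I\cup\{i\}}(\ep)$. A term with $i\in I$ equals $\frac12\nd(\rho_i\beta_i)$ and restricts to zero on $D_I$. So (R3) holds for $\omega_y$ and the $\alpha_{i,y}$ after shrinking. Tameness and the SNC condition are open. The formulas for the lifts hold over $X-D$, and hence everywhere.
\end{proof}

\subsection{The cokernel}

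For $f\in Z(h)$, let $\delta_f(y)\in\mathcal E_f$ be the derivative of $F(f)$ as the tuple moves from $h$ in the direction $y$. Differentiating \eqref{F} gives
\begin{equation}\label{delta}
\delta_f(0,\mu)=-(\phi,u)^*\mu,\qquad \delta_f(Y,0)=-(Y\circ\nd u)^{0,1}\quad\text{on bubbles},
\end{equation}
where $\mu$ and $Y$ take values in $E$. The second formula follows from $\frac12(\wt Y\wt J-\wt J\wt Y)\circ\nd(U\circ\ell)\circ j$, where $j$ is the complex structure of $\Si$, because $U\circ\ell$ is holomorphic on a bubble.

\begin{proposition}\label{key}
For every $f\in Z(h)$, the images of $\D_f$ and $\delta_f$ span $\mathcal E_f$.
\end{proposition}

\begin{proof}
The span is closed because $\D_f$ is Fredholm. Let $\Lambda$ be an $L^{4/3}$ section of the dual bundle that annihilates it. We must show that $\Lambda=0$. Away from the nodes, $\Lambda$ solves the adjoint equation of $\D_f$. So it is smooth there, and it vanishes on a component as soon as it vanishes on a non-empty open subset of it \cite[Thm~2.3.5, App~C]{MS}.

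\smallskip\noindent
\emph{(i) Principal components.} Let $z$ be a non-special point of a principal component with $\phi(z)$ in the interior of $K$. Suppose $\Lambda(z)\ne0$. By Lemma~\ref{bump}, there are an invariant field $\xi$ and a vertical $(0,1)$-form $\gamma$ on $\fU$ such that $(\phi,u)^*(\gamma\otimes\xi)$ pairs positively with $\Lambda$ at $z$. The map $\phi$ is an embedding near $z$ and sends no other point to $\phi(z)$. Cutting off $\gamma$ near $\phi(z)$ thus gives a term $\mu$ with $\int\langle\Lambda,\delta_f(0,\mu)\rangle\ne0$, a contradiction. Hence $\Lambda=0$ on the principal components.

\smallskip\noindent
\emph{(ii) Non-constant bubbles.} Let $z\in\Si_v^\circ$ be an injective point, and put $x=u(z)\in D_{I_v}^\circ$. The map $\nd u(z)$ embeds $T_z\Si_v$ in $T_xD_{I_v}$. By Lemma~\ref{bump}, $Y\circ\nd u(z)$ can therefore be any real linear map $T_z\Si_v\to E_x$. If $\Lambda(z)\ne0$, choose $Y$ so that $\delta_f(Y,0)$ pairs positively with $\Lambda$ at $z$. Take a basic function $\psi$ as in Lemma~\ref{bump} with small support around $x$, and consider $\int\langle\Lambda,\delta_f(\psi Y,0)\rangle$. The principal components contribute nothing by (i), and the ghosts contribute nothing by \eqref{delta}. On the non-constant bubbles, $\psi\circ u$ is supported in a small neighborhood of $z$. So the integral is positive, a contradiction. Injective points are dense, so $\Lambda=0$ on these bubbles.

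\smallskip\noindent
\emph{(iii) Ghosts.} Let $\Si'$ be a maximal tree of ghosts, with image $x$. By \eqref{comb1}, each $L_i$ has degree zero on every sphere of $\Si'$. So $Q$ has a holomorphic section $\ell$ over $\Si'$. The map $U\circ\ell$ is holomorphic with values in the fiber $P_x\cong\bT$, so it is constant. Thus $\D_f$ is the standard operator $\dbar$ on $\Si'\times E_x$. This operator is onto: solve on each sphere, and then add constants, one sphere at a time, to match the values at the nodes of the tree. Extend a solution to a continuous section over $\Si$ that vanishes on the other ghosts. Since $\Lambda$ vanishes on all components that are not ghosts, it annihilates every $(0,1)$-form on $\Si'$. Hence $\Lambda=0$ on $\Si'$.
\end{proof}

\subsection{Generic tuples}\label{proofs}

We exhaust $Z$ by compact sets. Fix a Riemannian metric on $X$, metrics on the family of curves over $B$ and on the $L_i$, and compact sets $B_1\subset B_2\subset\cdots$ that exhaust $B$. Put $r_{v,i}=|\ze_{v,i}|$ for $i\in I_v$ and $r_{v,i}=\dist(u_v,D_i)$ otherwise. Let $Z_m(h)$ be the set of zeros of $F$ such that
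\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $b\in B_m$ and $|\nd u|\le m$;
\item $m^{-1}|1_{v,i}|\le r_{v,i}\le m|1_{v,i}|$ on $\Si_v^\circ$, for all $v$ and $i$;
\item each non-constant bubble has a point $z$ with $\dist(u(z),u(z'))\ge m^{-1}\dist(z,z')$ for all $z'$ on non-constant bubbles, where points on different components are at distance $1$.
\end{enumerate}
A point satisfies (c) for some $m$ exactly when it is injective. Also, $|\sigma_i|$ is comparable to the distance from $D_i$, so (b) amounts to a bound on $\tau_i$ and $\tau_i^{-1}$. Hence $Z(h)=\bigcup_mZ_m(h)$.

\begin{lemma}\label{compact}
If $h_j\to h$ and $f_j\in Z_m(h_j)$, then a subsequence of $f_j$ converges in $C^\infty$ to an element of $Z_m(h)$. The same holds for sequences in $\wh\cS$.
\end{lemma}

\begin{proof}
By elliptic bootstrapping, solutions of convergent Cauchy--Riemann equations with bounded values and first derivatives subconverge in $C^\infty$ \cite[Thm~B.4.2]{MS}. So by (a) we may assume that $b_j$ and $u_j$ converge. The sections $\sigma_i$ converge, so (b) bounds the $\tau_i$ and their inverses uniformly in $j$.

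Locally write $U\circ\ell=\wh u\cdot\tau$, where $\wh u$ is the lift of $u$ by a fixed local section of $P$ and $\tau$ is $\bT$-valued. Since $u$ is a $(J,\nu)$-map, $\dbar\wh u-\wt\nu$ is tangent to the $\bT$-orbits. It is therefore a $\C^N$-valued $(0,1)$-form $a$. By Lemma~\ref{lift}, the equation $F=0$ becomes $\dbar\tau_i+a_i\tau_i=0$. These equations are linear and their coefficients converge with $j$, so their bounded solutions subconverge in $C^\infty$. Finally, conditions (a)--(c) are closed.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{complete}]
Let $\cU_m$ be the set of $h$ for which every element of $Z_m(h)$ is regular. By Corollary~\ref{manifold}, it suffices to show that each $\cU_m$ is open and dense.

Suppose that $h_j\to h$ and that $f_j\in Z_m(h_j)$ is not regular. By Lemma~\ref{compact}, we may assume that $f_j\to f\in Z_m(h)$. After the bundles are identified, the linearizations converge in norm. Surjectivity is an open condition, so $f$ is not regular. Thus $\cU_m$ is open.

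Now fix a tuple $h$. By Proposition~\ref{key}, for each $f\in Z_m(h)$ finitely many variations span the cokernel of $\D_f$. The same variations work for all nearby $f$. Since $Z_m(h)$ is compact, one finite-dimensional space $V$ works for all of it. Consider the family $h_y$ of Lemma~\ref{family}. Let $\mathcal Z$ be the set of pairs $(y,f)$, with $y\in V$ small and $f\in Z(h_y)$, at which the linearization of $F$ in $y$ and $f$ together is onto. By the implicit function theorem, $\mathcal Z$ is a finite-dimensional, second countable smooth manifold. By Lemma~\ref{compact}, it contains $\{y\}\times Z_m(h_y)$ for all small $y$. The projection $\mathcal Z\to V$ is a submersion at $(y,f)$ exactly when $f$ is regular for $h_y$. By Sard's theorem, it has regular values $y$ arbitrarily close to $0$. For these, $h_y\in\cU_m$. Thus $\cU_m$ is dense, and Theorem~\ref{main} follows.

The openness argument applies verbatim in $\wh\cS$. If $h\in\cS$, then $h_y\in\cS$. So $\cU_m\cap\cS$ is dense in $\cS$, and hence in $\wh\cS$. This proves Theorem~\ref{complete}.
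\end{proof}

\begin{remark}\label{top}
The proof depends little on the topology. Openness uses only the $C^\infty$ convergence of $t$, $\wt J$, and the pullback of $\wt\nu$ to the family of curves over $B$. Density uses only the continuity of the families $h_y$. So one may drop the condition on the supports of the $\nu$ in favor of uniform $C^\infty$ convergence up to the nodes. One may also require the Hermitian structures and the germs of the $\Psi_I$ to converge.
\end{remark}

\subsection{Failure of density}

A simple curve that is very close to $D$ can project to a multiple cover in $D$. Structures that are standard near $D$ may be unable to make such a curve regular.

\begin{proof}[Proof of Proposition~\ref{counter}]
Take the Fubini--Study form, a regularization, and a tame compatible $J$ that restricts to the complex structure of the cubic surface $D$. A line in $D$ has normal bundle $\cO(-1)$ in $D$, so it is a regular sphere there. Hence, for every tuple in some open neighborhood, $D$ contains an embedded $J$-holomorphic sphere $C$ in the class of that line. Fix such a tuple. The normal bundle of $D$ restricts to $\cO(3)$ on $C$. By \eqref{model}, a neighborhood of the zero section of this bundle is $J$-holomorphically embedded in $X$.

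Let $\gamma\colon\P^1\to C$ be a double cover and let $z$ be a point where it is unramified. Let $\ze$ be a small holomorphic section of $\gamma^*\cO(3)\cong\cO(6)$ with divisor $6z$. Then $u=(\gamma,\ze)$ is a $J$-holomorphic sphere of class $A=2[C]$. It meets $D$ only at $z$, with order $6$. The point $z$ is injective, so $u$ is simple. The two branch points, the point $\gamma(z)$ and the scale of $\ze$ are four complex parameters, and locally distinct values give distinct curves. So an open subset of $\C^4$ injects continuously into the main stratum $\cM^\star_\Gamma$ with $k=1$ and $\mfs=(6)$. But $c_1^E(A)=2(4-3)=2$, so \eqref{dim} equals $6$. By invariance of domain, this stratum is not a manifold of that dimension.

For $\cH_{0,3}(X,D)$, take $\mfs=(0,0,6)$. Let $\Gamma$ have a principal component of class $0$ with the first two marked points, joined to a bubble of class $A$ with the third. Neither component lies in $D$. Then $\dim\ker\varrho=1$, and \eqref{dim} equals $8$. Constant spheres are regular. So for small $\nu$ there is a unique nearly constant solution on the principal component with any given value at the node, and it depends continuously on that value. If the value is not in $D$, the solution misses $D$, by positivity of intersections. Attach it to one of the spheres above at a point other than $z$. The position of this point is a fifth complex parameter. So an open subset of $\C^5$ injects continuously into $\cM^\star_\Gamma$, and we conclude as before.
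\end{proof}

\begin{thebibliography}{FMZ}

\bibitem[AC]{AC} D.~Abramovich and Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. 18 (2014), 465--488.

\bibitem[AW]{AW} D.~Abramovich and J.~Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. 154 (2018), 595--620.

\bibitem[CT]{CT} J.-C.~Chen and H.-H.~Tseng, \emph{On rational curves relative to a divisor}, arXiv:2611.05809.

\bibitem[FT1]{FT1} M.~Farajzadeh-Tehrani, \emph{Pseudoholomorphic curves relative to a normal crossings symplectic divisor: compactification}, Geom. Topol. 26 (2022), 989--1075.

\bibitem[FT2]{FT2} M.~Farajzadeh-Tehrani, \emph{Deformation theory of log pseudo-holomorphic curves and logarithmic Ruan--Tian perturbations}, arXiv:1910.05201; Peking Math. J. 8 (2025), 41--142.

\bibitem[FMZ]{FMZ} M.~Farajzadeh-Tehrani, M.~McLean and A.~Zinger, \emph{Normal crossings singularities for symplectic topology}, Adv. Math. 339 (2018), 672--748.

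\bibitem[GS]{GS} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. 26 (2013), 451--510.

\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS Colloquium Publications 52, 2012.

\bibitem[O]{O} M.~Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 747--791.

\bibitem[P1]{P1} B.~Parker, \emph{Log geometry and exploded manifolds}, arXiv:1108.3713.

\bibitem[P2]{P2} B.~Parker, \emph{Holomorphic curves in exploded manifolds: regularity}, arXiv:0902.0087.

\bibitem[RT]{RT} Y.~Ruan and G.~Tian, \emph{Higher genus symplectic invariants and sigma models coupled with gravity}, Invent. Math. 130 (1997), 455--516.

\end{thebibliography}
\end{document}
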